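\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Oval}{\mathcal{O}}
\newcommand{\Mval}{\mathfrak{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ao}{A^{\circ}}
\newcommand{\Aoo}{A^{\circ\circ}}
\newcommand{\alg}{\mathrm{alg}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\rv}{rv}

\newtheorem{lema}{Lemma}[subsection]
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}

\title[A short proof of the classification in ACVF and in PL$_0$]{A short proof of the classification of one-dimensional commutative groups in algebraically closed valued fields and in pseudo-local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the classification, due to Acosta L\'opez and Hils, of the commutative one-dimensional groups definable in algebraically closed valued fields and in pseudo-local fields. The proof uses no stabilizer theorem and no analytic functions, and it also covers residue characteristics $2$ and $3$.
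\end{abstract}
\maketitle

\section{Introduction}
In \cite{AH} Acosta L\'opez and Hils list the commutative one-dimensional groups definable in an algebraically closed valued field of residue characteristic different from $2$ and $3$, and in a pseudo-local field of residue characteristic $0$. Their work extends the $p$-adic classification of \cite{Ac}. Here we give a shorter and more elementary proof of both results, which are Propositions \ref{main-acvf} and \ref{main-pl} below. The first is obtained in every residue characteristic, as was asked for in the introduction of \cite{AH}.

We keep the plan of \cite{Ac} and \cite{AH}. One relates a large type-definable subgroup of the given group $G$ to an algebraic group $A$, describes the type-definable subgroups of $A(K)$, and extends the resulting local isomorphism. The last step is essentially the one in \cite{Ac}. The first two change as follows.

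In \cite{AH} the algebraic group comes from the theorem of Montenegro, Onshuus and Simon \cite{MOS}. That theorem combines the group configuration of Hrushovski and Pillay \cite{HP} with a stabilizer theorem and the theory of $f$-generic types in NTP$_2$ theories; see \cite{Ba} for an earlier result of this kind in real closed fields. We use only the group configuration. A count of transcendence degrees and one specialization spread it to a definable correspondence from all of $G$ to $A(K)$ which is additive up to finitely many errors. The required subgroup is then the kernel of a homomorphism to $\mathbb{R}^r$.

Elliptic curves with multiplicative reduction are treated in \cite{AH} by Tate uniformization, in an expansion of $K$ by analytic functions whose model theory must then be controlled. We need only the valuation of the Tate parameter and one multiplicative property of the $x$-coordinate. Both are read off from the equation $y^2+xy=x^3+q$ by intersecting it with a line.

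Finally, it suffices to work with symmetric definable subsets of $A(K)$, and these are pulled back from $K$ by the $x$-coordinate. For this reason no description of the definable subsets of a curve is needed, and three short lemmas treat all the groups $A$ and both theories together. They are inspired by the use of opaque maps in \cite{AH}.

Besides the group configuration, we quote basic model theory of valued and pseudo-finite fields and textbook results on algebraic groups and elliptic curves. These are also ingredients of the earlier proof. No result of \cite{Ac}, \cite{AH} or \cite{MOS} is used in our arguments.

\subsection{Overview of the paper}
Section \ref{prelim} fixes notation, recalls the quoted facts on valued fields and algebraic groups, and contains the computation for multiplicative reduction. Section \ref{subgroups} studies type-definable subgroups of $A(K)$. In Section \ref{algebraization} we construct the correspondence between $G$ and $A(K)$, and in Section \ref{classification} we deduce the two lists.

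\section{Preliminaries}\label{prelim}
\subsection{Notation}
Throughout, $K$ is a model of one of two theories. ACVF is the theory of nontrivially valued algebraically closed fields, with no restriction on the characteristics. PL$_0$ is the theory of henselian valued fields with pseudo-finite residue field of characteristic $0$ and value group a $Z$-group.

The symbols $v,\Oval,\Mval,k,\Gamma$ have their usual meanings, and $\rv$ is the projection onto $RV=K^\times/(1+\Mval)$, with $\rv(0)=0$. Put $B_r=\{y\mid v(y)\geq r\}$ and $B_r^-=\{y\mid v(y)>r\}$, and for $r>0$ put $U_r=1+B_r$ and $U_r^-=1+B_r^-$. For $\gamma>0$, let $O(\gamma)$ be the smallest convex subgroup of $\Gamma$ containing $\gamma$, and $o(\gamma)$ the largest one not containing it. The quotient $O(\gamma)/o(\gamma)$ embeds in $\mathbb{R}$. Fractions such as $\gamma/2$ are taken in the divisible hull of $\Gamma$.

Definability is with parameters, in the language of valued fields. We assume that $K$ is $\kappa$-saturated for some $\kappa>2^{\aleph_0}$, and \emph{small} means of size less than $\kappa$. In particular a small type-definable set is finite. The assumption is harmless: each group in the final lists lies in a $\emptyset$-definable family of such groups, so the classification descends to elementary submodels.

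Commutative groups are written additively, except for concrete multiplicative groups $H$, where $H^n$ is the subgroup of $n$th powers.

\subsection{Valued fields}
In both theories $\acl(Z)$ is the relative algebraic closure in $K$ of the field generated by $Z$, so dimension is given by transcendence degree \cite{vdD}. The field $k$ and the ordered group $\Gamma$ are stably embedded and carry no extra structure \cite{vdD2}. In particular a nonempty proper definable final segment of $\Gamma$ has the form $\{\gamma\geq r\}$ or $\{\gamma>r\}$.

We regard $RV$ as the structure consisting of the exact sequence $1\to k^\times\to RV\to\Gamma\to0$, the field $k$ and the ordered group $\Gamma$. The following is \cite[Proposition 5.1]{Fl} for PL$_0$. For ACVF it follows from quantifier elimination by factoring polynomials.

\begin{prop}\label{flenner}
Every definable $Y\subset K$ has the form $\{y\mid(\rv(y-c))_{c\in C}\in D\}$, where $C\subset K$ is finite and $D$ is definable in the structure $RV$.
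\end{prop}

\begin{lema}\label{prep}
Let $Y\subset K$ be definable.
\begin{enumerate}
\item There is a finite $C\subset K$ such that every ball $y+B_r^-$ with $y\in Y$ which misses $C$ is contained in $Y$.
\item There are $n\geq1$ and a finite $\Sigma\subset\Gamma$ with the following property. If $y\in Y$ and $y'\in K$ are nonzero, $\rv(y'/y)\in RV^n$, and the closed interval with endpoints $v(y),v(y')$ misses $\Sigma$, then $y'\in Y$. In ACVF one can take $n=1$.
\end{enumerate}
\end{lema}
\begin{proof}
Take $C$ and $D$ as in Proposition \ref{flenner}. Then (1) is clear. The last sentence of (2) holds because $RV$ is divisible in ACVF.

Let $M$ be a small model containing $C$ and the parameters. If (2) fails, compactness gives $y\in Y$ and $y'\notin Y$ such that $\rv(y'/y)\in RV^n$ for all $n$ and the interval misses $v(M^\times)$. Then $v(y)$ and $v(y')$ lie in the same cut and the same congruence classes, so they have the same type over $M$. Each $RV^n$ has finite index, so its cosets are $M$-definable. Replacing $y$ by another realization of its type over $M$, we may therefore assume $v(y)=v(y')$.

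Now $\rv(y'/y)$ lies in $P=\bigcap_n(k^\times)^n$. This group is divisible, since an element has only finitely many $m$th roots. As $\Gamma/v(M^\times)$ is torsion free, there is a homomorphism $h:\Gamma\to P$, trivial on $v(M^\times)$, with $h(v(y))=\rv(y'/y)$. The map $u\mapsto u\,h(v(u))$ is an automorphism of $RV$ which fixes $k$, $\Gamma$ and $\rv(M)$ pointwise and sends $\rv(y)$ to $\rv(y')$. For $c\in C$, the pair $(\rv(y-c),\rv(y'-c))$ is either $(\rv(-c),\rv(-c))$ or $(\rv(y),\rv(y'))$. Hence $y'\in Y$, a contradiction.
\end{proof}

\begin{lema}\label{residue}
Let $H$ be a connected one-dimensional algebraic group over $k$. A definable set containing an infinite type-definable subgroup $S$ of $H(k)$ contains $nH(k)$ for some $n\geq1$. If $k$ is algebraically closed or $H=\Ga$, then $S=H(k)$. If $k$ has characteristic $0$, then every $nH(k)$ has finite index in $H(k)$.
\end{lema}
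\begin{proof}
If $k$ is algebraically closed, then $H(k)$ is strongly minimal. So the complement of $S$ is small and cannot contain a coset of $S$. If $k$ is pseudo-finite, then $S$ is an intersection of definable subgroups \cite[Theorem 5.5.4]{Wa}, and an infinite definable subgroup of $H(k)$ has finite index \cite{CDM}. This gives the first assertion, and the second because $nk=k$. In characteristic $0$ the group $nH(k)$ is infinite and definable, which gives the third.
\end{proof}

\subsection{Algebraic groups}\label{alggroups}
A connected one-dimensional algebraic group $A$ over $K$ is $\Ga$, $\Gm$, an elliptic curve or, in PL$_0$ only, a twisted multiplicative group
\[G(d)=\{x+y\sqrt d\mid x^2-dy^2=1\},\qquad d\notin K^2,\quad v(d)\in\{0,1\}.\]
Let $G(d)^-$ be the subset where $x\in1+\Mval$.

An elliptic curve $E$ is always given by a minimal Weierstrass equation, that is, an equation over $\Oval$ whose discriminant has the least possible valuation. We call $E$ a \emph{Tate curve} if this equation is
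\begin{equation}\label{tate}
y^2+xy=x^3+q,\qquad 0\neq q\in\Mval .
\end{equation}
Such an equation has $c_4=1$ and $j=-1/(q+432q^2)$. It is therefore minimal, with split multiplicative reduction, and by Hensel's lemma every $j$ with $v(j)<0$ occurs. In ACVF it follows that a curve with $v(j)<0$ is isomorphic to a Tate curve. A curve with $v(j)\geq0$ has good reduction, by \cite[VII.5.5 and A.1.4]{S1} and the transfer principle stated below. In PL$_0$ minimal equations exist because $\Gamma$ is a $Z$-group. There a curve with split multiplicative reduction is a quadratic twist of a Tate curve, and hence a Tate curve, since the nontrivial twists $y^2=x^3+\frac d4x^2+d^3q$ have non-split or additive reduction.

The transfer principle is that $K$ is elementarily equivalent either to $k((T))$ or to the algebraic closure of a complete discretely valued field, and the latter is a directed union of such fields.

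Let $\tilde E_0$ be the smooth locus of the reduced curve, $E_0\subset E(K)$ the set of points reducing into $\tilde E_0$, and $E_0^-$ the set of points reducing to the identity. To each $A$ we attach the following data, where $x$ is the coordinate on $\Ga$ and on $\Gm$, and $t$ is $0$ at the identity.
\[
\begin{array}{l|ccccc}
A&\Ao&\Aoo&t&I&\tilde A\\ \hline
\Ga&K&K&x&K&\\
\Gm&\Oval^\times&1+\Mval&x-1&\Mval&\Gm\\
G(d),\ v(d)=0&G(d)&G(d)^-&y&\Mval&G(\bar d)\\
G(d),\ v(d)=1&G(d)^-&G(d)^-&y&\Oval&\\
E&E_0&E_0^-&-x/y&\Mval&\tilde E_0
\end{array}
\]
On $A$ and on $\tilde A$, the coordinate $x$ determines a point up to inversion.

\begin{lema}\label{data}
The sets $\Aoo\subset\Ao$ are definable subgroups of $A(K)$, and the following hold.
\begin{enumerate}
\item The map $t:\Aoo\to I$ is a bijection, and $t(a+b)\in t(a)+t(b)(1+\Mval)$.
\item If $\Ao\neq\Aoo$, reduction is a surjective homomorphism $\rho:\Ao\to\tilde A(k)$ with kernel $\Aoo$. For $a\in\Ao\setminus\Aoo$ we have $x(a)\in\Oval$, with residue $x(\rho(a))$.
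\item $\Ao$ has finite index in $A(K)$, unless $A$ is $\Gm$ or a Tate curve.
\end{enumerate}
\end{lema}
\begin{proof}
The cases $\Ga$ and $\Gm$ are clear. For $G(d)$ we have $v(x^2-dy^2)=\min\{v(x^2),v(dy^2)\}$, so $x,y\in\Oval$, and $x\equiv\pm1$ modulo $\Mval$ if $v(d)=1$. Hensel's lemma shows that $t$ is bijective and $\rho$ is surjective. For $a=x+y\sqrt d$ and $b=x'+y'\sqrt d$ in $G(d)^-$,
\[t(a+b)-t(a)-t(b)=y'\Bigl(x-1+\frac{dyy'}{x'+1}\Bigr)\in y'\Mval .\]
For elliptic curves over a complete discretely valued field, (1) and (2) are \cite[VII.2.1 and VII.2.2]{S1}, since a formal group law is congruent to $X+Y$ modulo $XY$. Item (3), with the bound $4$ for the index, is \cite[VII.6.1]{S1}. These statements are first order, and transfer to $K$.
\end{proof}

A \emph{ball subgroup} of $A(K)$ is a set $t^{-1}(J)$, where $J\subset I$ is $B_r$, $B_r^-$ or $K$. We write $A_r=t^{-1}(B_r)$ and $A_r^-=t^{-1}(B_r^-)$; this defines in particular $E_r$, $E_r^-$ and $G(d)_r$. By (1), $v(t(a+b)-t(a))=v(t(b))$. So these sets are subgroups, $t$ maps the coset $a+t^{-1}(J)$ onto the ball $t(a)+J$, and $t$ induces an isomorphism $A_r/A_r^-\cong B_r/B_r^-\cong(k,+)$.

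\subsection{Multiplicative reduction}\label{tatesec}
Let $E$ be the Tate curve \eqref{tate} and $\delta=v(q)$. Put $z=x+y$, so that
\[yz=x^3+q,\qquad x=z-y,\]
and inversion is $(y,z)\mapsto(-z,-y)$. The reduced curve is singular at the origin, so an affine point lies in $E_0$ exactly when $v(x)\leq0$. Comparing valuations in the two equations leaves four possibilities for an affine point $P$, and we define $w(P)$ accordingly:
\[
\begin{array}{ll}
v(x)\leq0,\quad v(y)=v(z)=\frac32v(x),&w(P)=0;\\[2pt]
0<v(x)=v(z)<v(y),\quad v(x)<\delta/2,\qquad&w(P)=v(z);\\[2pt]
0<v(x)=v(y)<v(z),\quad v(x)<\delta/2,&w(P)=-v(y);\\[2pt]
v(y)=v(z)=\delta/2\leq v(x),&w(P)=\delta/2 .
\end{array}
\]
We set $w=0$ at the identity. Points of the second kind are called \emph{positive}, and points of the third kind \emph{negative}. This is the classical formula for the component of a point, see \cite[V.4]{S2} and \cite{Cr}. We prove directly what we need about it.

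\begin{lema}\label{component}
The map $w$ induces a surjective homomorphism $E(K)\to O(\delta)/\Z\delta$ with kernel $E_0$. If $P,Q$ are positive and $w(P)+w(Q)<\delta/2$, then $\rv x(P+Q)=\rv x(P)\cdot\rv x(Q)$.
\end{lema}
\begin{proof}
Clearly $w(-P)\equiv-w(P)$ modulo $\delta$. So for additivity it suffices to show $\sum w(P_i)\in\Z\delta$ when $P_1,P_2,P_3$ are the intersections of $E$ with a line $y=\lambda x+\nu$. Put $\lambda'=\lambda+1$, so that $z=\lambda'x+\nu$ on the line. The $x_i$ are the roots of the monic cubic $x^3+q-(\lambda x+\nu)(\lambda'x+\nu)$. Reading off its coefficients and evaluating it at $-\nu/\lambda$ and $-\nu/\lambda'$ gives
\[\sum x_i=\lambda\lambda',\quad\prod x_i=\nu^2-q,\quad\prod y_i=\nu^3-q\lambda^3,\quad\prod z_i=\nu^3-q\lambda'^3 .\]
Moreover
\begin{equation}\label{line}
\lambda'y_i-\lambda z_i=\nu .
\end{equation}
Since $E_0$ is a subgroup, the number of $P_i$ outside $E_0$ is $0$, $2$ or $3$. The first case is trivial.

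Suppose that only $P_3$ is in $E_0$. Then $v(\lambda\lambda')=v(x_3)\leq0$, so $v(\lambda)=v(\lambda')$ and $v(y_3)=v(z_3)=3v(\lambda)$. Let $m=v(\nu/\lambda)$. By \eqref{line}, either $w(P_1)=w(P_2)=\delta/2$, and we are done, or $|w(P_1)|=|w(P_2)|=m<\delta/2$. In the latter case the product formulas show that $v(y_1y_2)$ and $v(z_1z_2)$ are at least $\min\{3m,\delta\}>2m$. Hence one of $P_1,P_2$ is positive and the other is negative.

Suppose that no $P_i$ is in $E_0$. Then $v(\lambda\lambda')>0$. Inverting the three points replaces $\lambda$ by $-\lambda'$, so we may assume $v(\lambda)>0$. By \eqref{line}, $v(\nu)>0$, and if $P_i$ is not positive then $\rv y_i=\rv\nu$ and $|w(P_i)|=v(\nu)$. There are two subcases.
\begin{enumerate}
\item[(a)] No $P_i$ is negative. Then $\sum w(P_i)=\sum v(z_i)=v(\nu^3-q\lambda'^3)$, which is $\delta$ if $v(\nu)\geq\delta/2$. If $v(\nu)<\delta/2$, all three points would be positive. Then $\sum v(z_i)=\sum v(x_i)=2v(\nu)<\min\{3v(\nu),\delta\}$, which is impossible.
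\item[(b)] Some point, say $P_3$, is negative. Then $v(\nu)<\delta/2$ and $\rv x_3=\rv(-\nu)$, so $\prod x_i=\nu^2-q$ gives $\rv(x_1x_2)=\rv x_3$. For $i=1,2$ it follows that $|w(P_i)|\leq v(x_i)<v(\nu)$. So $P_1$ and $P_2$ are positive, and $w(P_1)+w(P_2)=v(x_3)=-w(P_3)$.
\end{enumerate}
This proves additivity. For $P,Q$ as in the statement, $-(P+Q)$ is negative. Neither subcase has two negative points, so the triple $P,Q,-(P+Q)$ falls under (b) without being inverted. This gives the formula for $\rv x$.

For surjectivity let $0<v(z)\leq\delta/2$. Hensel's lemma gives $u\in\Oval$ with $u=z(1-u)^3+q/z^2$, and $y=zu$ defines a point with $w=v(z)$.
\end{proof}

Define
\[O_E=\{(P,\gamma)\in E(K)\times O(\delta)\mid\gamma\equiv w(P)\bmod\Z\delta\},\]
and write $w$ also for the second projection. Identifying $P$ with $(P,w(P))$, we view $E(K)$ as the subset of $O_E$ where $-\delta/2<w\leq\delta/2$. The two additions agree as long as the sum in $O_E$ stays in this subset.

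This is the group called $O_E$ in \cite{AH}. There it is a copy of the domain of the Tate uniformization, and the formulas in \cite[Section 2.7]{AH} show that $w$ is the valuation of the Tate parameter; the change of variables from Tate's equation to \eqref{tate} is the identity modulo $q$ and does not affect $w$. This comparison serves only to match notation.

We treat $\Gm$ and Tate curves together. For a Tate curve let $\Omega=O_E$. For $\Gm$ let $\Omega=K^\times$, $w=v$, $\delta=\infty$ and $O(\delta)=o(\delta)=\Gamma$. In both cases $w:\Omega\to O(\delta)$ is a surjective homomorphism with kernel $\Ao$. Call $a\in\Omega$ positive if $0<w(a)<\delta/2$. When $a$, $b$ and $a+b$ are positive,
\begin{equation}\label{mult}
v(x(a))=w(a),\qquad\rv x(a+b)=\rv x(a)\cdot\rv x(b).
\end{equation}
For $b\in\Omega$ with $w(b)>0$ put $\Omega(b)=w^{-1}O(w(b))$. This group is denoted $O(b)$ for $\Gm$ and $O_E(b)$ for a Tate curve. The quotient $n\Omega(b)/\langle nb\rangle$ is a definable group, with underlying set $\{a\in n\Omega\mid0\leq w(a)<nw(b)\}$.

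\section{Subgroups of one-dimensional algebraic groups}\label{subgroups}
In this section $A$ is as in Section \ref{alggroups}, $S$ is an infinite type-definable subgroup of $A(K)$, and $U\supset S$ is a definable set. We look for a simple subgroup inside $U$, or a piece of one. By compactness we fix a definable $X$ with
\[S\subset X=-X,\qquad X+X+X\subset U .\]
Since $X$ is symmetric, an affine point $a$ lies in $X$ if and only if $x(a)\in x(X)$.

\subsection{Subgroups of the kernel of reduction}
\begin{lema}\label{balls}
If $S\subset\Aoo$, then $U$ contains a ball subgroup $N$ such that $S\cap N$ has finite index in $S$.
\end{lema}
\begin{proof}
We may assume $X\subset\Aoo$. Lemma \ref{prep}(1) for $t(X)$ gives a finite nonempty $C\subset\Aoo$ such that every coset $a+A_r^-$ with $a\in X$ which misses $C$ lies in $X$. Let $N$ be the union of all the groups $A_r$ contained in $X+X$.

For $a\in S\setminus C$ let $r=\max_{c\in C}v(t(a-c))$. Then $a\in C+A_r$, while $a+A_r^-$ misses $C$. So $A_r^-\subset X+X$, and hence $A_r^-\subset N$. In particular $N$ is a ball subgroup, and either $A_r\subset N$ or $N=A_r^-$.

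Put $N'=A_r$ if $N=A_r^-$ for some $r$ with $B_r\subset I$, and $N'=N$ otherwise. We have shown that $S\subset C+N'$, so $S\cap N'$ has finite index in $S$. If $S\cap N'$ has finite image in $N'/N$, then $N$ is as required. Otherwise the image is all of $N'/N\cong k$ by Lemma \ref{residue}. Then $N'\subset S+N\subset U$, and $N'$ is as required.
\end{proof}

\begin{lema}\label{divisible}
In residue characteristic $0$, ball subgroups are divisible, and $H/mH$ is finite for all $m\geq1$ when $H$ is $\Ao$, $\Omega$ or $\Omega(b)$.
\end{lema}
\begin{proof}
Let $N$ be a ball subgroup. The groups $A_r/A_r^-$ are torsion free, so an element of $N$ outside a smaller ball subgroup has infinite order modulo that subgroup. In particular $mN$ is infinite. Lemma \ref{balls} with $S=U=mN$ gives a ball subgroup of finite index in $mN$, and by the previous remark it equals $N$. Thus $N=mN$. The claim for $\Ao$ now follows from Lemmas \ref{data}(2) and \ref{residue}. The other groups are extensions of a convex subgroup of $\Gamma$ by $\Ao$.
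\end{proof}

\subsection{Subgroups with infinite reduction}
\begin{lema}\label{reduction}
If $S\subset\Ao$ has infinite image in $\Ao/\Aoo$, then $n\Ao\subset U$ for some $n\geq1$. In ACVF one can take $n=1$.
\end{lema}
\begin{proof}
We may assume $X\subset\Ao$. Apply Lemma \ref{prep}(1) to $x(X)$. As $\rho(S)$ is infinite, there is $s\in S\setminus\Aoo$ such that $x(s)+\Mval$ misses $C$, and so lies in $x(X)$. By Lemma \ref{data}(2), $s+\Aoo\subset X$, whence $\Aoo\subset X+X$. By Lemma \ref{residue}, $\rho(X)$ contains some $n\tilde A(k)$, with $n=1$ in ACVF. Thus $n\Ao\subset X+\Aoo\subset U$.
\end{proof}

\subsection{Subgroups with nontrivial valuation}
\begin{lema}\label{valuation}
Let $A$ be $\Gm$ or a Tate curve, and suppose that $0\neq w(S)\subset o(\delta)$. Then for some $n\geq1$, equal to $1$ in ACVF, one of the following holds.
\begin{enumerate}
\item $A=\Gm$ and $(K^\times)^n\subset U$.
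\item There is $e\in n\Omega$ with $w(S)<w(e)<\delta/4$ such that $U$ contains every $a\in n\Omega$ with $|w(a)|\leq2w(e)$.
\end{enumerate}
\end{lema}
\begin{proof}
Take $n$ and $\Sigma$ from Lemma \ref{prep}(2) for $x(X)$. Let $\Delta$ be the convex hull of $w(S)$, and choose a positive $s\in S$ with $w(s)>\Sigma\cap\Delta$. Call a positive element $a$ \emph{admissible} if $s+na$ is positive and $[w(s),w(s+na)]$ misses $\Sigma$. In that case \eqref{mult} gives $x(s+na)\in x(X)$, so $s+na\in X$. Consequently $na\in U$ whenever $a$ is a difference of two admissible elements.

If $\Delta=\Gamma$, then $A=\Gm$ and every positive element is admissible, so (1) holds. Otherwise, as $\Delta$ is a nontrivial convex subgroup, there is $\gamma>\Delta$ such that $6n\gamma$ is smaller than $\delta/2$ and than every element of $\Sigma$ above $\Delta$. Every $a$ with $0<w(a)\leq5\gamma$ is then admissible. Choose $g\in\Omega$ with $w(g)=\gamma$. If $|w(a)|\leq2\gamma$, then $a=(a+3g)-3g$ is a difference of admissible elements. So (2) holds with $e=ng$.
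\end{proof}

\section{One-dimensional definable groups}
\subsection{Algebraization}\label{algebraization}
Let $G$ be a commutative one-dimensional group definable in $K$. We start from the group configuration theorem in the following form \cite[Proposition 3.1]{HP}; it is restated for algebraically bounded fields in \cite[Fact 2.18]{MOS}.

\begin{prop}[Hrushovski--Pillay]\label{hp}
There are a small subfield $F=\acl(F)$ over which $G$ is defined, a connected one-dimensional algebraic group $A$ over $F$, elements $a,b\in G$ with $\dim(a,b/F)=2$, and $a',b'\in A(K)$, such that $a$, $b$, $a+b$ are interalgebraic over $F$ with $a'$, $b'$, $a'+b'$ respectively.
\end{prop}

Fix these data and name the elements of $F$ by constants. We say that $m$ elements of $G$ are independent if together they have dimension $m$. A point $(g,g')\in G\times A(K)$ is \emph{linked} if $g'\in\acl(g)$. Thus $\alpha=(a,a')$, $\beta=(b,b')$ and $\alpha+\beta$ are linked.

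The next lemma is a rank computation of the kind familiar from group configuration arguments. For this and the specialization after it, compare \cite{Zi}.

\begin{lema}\label{three}
Let $\xi_1,\xi_2,\eta\in G\times A(K)$ have independent first coordinates. If $\xi_i$ and $\xi_i+\eta$ are linked for $i=1,2$, then $\xi_1-\xi_2$ is linked.
\end{lema}
\begin{proof}
Write $\xi_i=(g_i,g_i')$ and $\eta=(h,h')$. Both $g_1-g_2$ and $g_1'-g_2'$ lie in
\[\acl(g_1,g_2)\cap\acl(g_1+h,g_2+h).\]
These two fields have dimension $2$ and their union has dimension $3$, so the intersection has dimension at most $1$. Since $g_1-g_2$ is not algebraic, $g_1'-g_2'\in\acl(g_1-g_2)$.
\end{proof}

\begin{lema}\label{spread}
For every $g\in G$ there are $n\geq1$ and $g'\in A(K)$ such that $(g,g')$ and $(g+a,g'+na')$ are linked. In ACVF one can take $n=1$.
\end{lema}
\begin{proof}
As $a\notin\acl(\beta)$, there is $\alpha_1=(a_1,a_1')$ with the same type as $\alpha$ over $\beta$ and with $a_1\notin\acl(a,b,g)$. Lemma \ref{three} for $\alpha_1,\alpha,\beta$ gives $a_1'-a'\in\acl(a_1-a)$. Put $h=g+a$ and $u=h-a_1$, so that $a_1-a=g-u$. Then
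\[a_1'\in\acl(u,h),\qquad a_1'-a'\in\acl(u,g),\qquad u\notin\acl(g,a).\]

Now work in the pure field $K^{\alg}$. The tuple $u$ is algebraically independent from $(g,h,a')$ over $F^{\alg}$, so its type over $F^{\alg}(g,h,a')$ is finitely satisfiable in $F^{\alg}$. This type contains a formula saying that for some $p\in A$, the point $p$ is algebraic over $F(u,h)$ and $p-a'$ is algebraic over $F(u,g)$, with fixed bounds on the degrees. Specializing $u$ into $F^{\alg}$, we find
\[p\in A(F(h)^{\alg})\quad\text{with}\quad p-a'\in A(F(g)^{\alg}).\]
The conjugates $p_1,\dots,p_n$ of $p$ over $K$ have the same two properties, because $g$, $h$ and $a'$ are $K$-rational. As $K$ is perfect, $g'=\sum(p_i-a')$ lies in $A(K)$, and it is as required.
\end{proof}

\begin{prop}\label{quasi}
There is a definable $R\subset G\times A(K)$, projecting onto $G$ and with finite fibers over both factors, such that the set
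\[D=\{g'+h'-s'\mid(g,g'),\ (h,h'),\ (g+h,s')\in R\}\]
is finite.
\end{prop}
\begin{proof}
For each $g$ the conclusion of Lemma \ref{spread} is witnessed by a formula over $\alpha$, and by compactness finitely many of these formulas suffice. Multiplying $g'$ by suitable integers, we can make $n$ the same in all of them. We obtain a definable $R$ projecting onto $G$ such that $\xi$ and $\xi+\eta$ are linked for all $\xi\in R$, where $\eta=(a,na')$. Since $n=1$ or $K$ has characteristic $0$, we have $na'\notin A(F)$. Put $Z=\acl(a)$.

Let $(g,g')\in R$. If $g$ has coordinates in $Z$, then $g'\in A(Z)$. Otherwise $a$, $g$, $g+a$ are pairwise independent, which has two consequences. First, two values of $g'$ differ by a point with coordinates in $\acl(g)\cap\acl(g+a)=F$. Second, $g'\notin A(F)$, since otherwise $na'$ would have coordinates in $\acl(a)\cap\acl(g+a)=F$; so $g\in\acl(g')$. Thus all fibers of $R$ are small, hence finite, and $R$ induces a function
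\[f:G\to A(K)/A(Z).\]
It remains to see that $f$ is a homomorphism, for then the definable set $D$ lies in the small set $A(Z)$.

Suppose first that $g,h$ are independent over $Z$, and take $g',h',s'$ as in the definition of $D$. Lemma \ref{three} for $(g+h,s')$, $(h,h')$, $\eta$ gives $s'-h'\in\acl(g)$. So $g'+h'-s'$ lies in $\acl(g)$, and by symmetry in $\acl(h)$, hence in $A(F)$. Thus $f(g+h)=f(g)+f(h)$.

The same identity holds if $g$ has coordinates in $Z$ and $h$ does not. Indeed, take $h_1\in G$ outside $\acl(Z,h)$. Expanding $f(g+h+h_1)$ in two ways gives
\[f(g+h)-f(h)=f(g+h_1)-f(h_1).\]
A representative of this class has coordinates in $\acl(Z,h)\cap\acl(Z,h_1)=Z$, so the class is $0=f(g)$.

The identity therefore holds whenever $h\notin\acl(Z,g)$. For arbitrary $g,h$, take $u\in G$ outside $\acl(Z,g,h)$. Then
\[f(g+h)+f(u)=f(g+h+u)=f(g)+f(h+u)=f(g)+f(h)+f(u).\qedhere\]
\end{proof}

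A section of $R$ is a quasihomomorphism in the sense of \cite{FK}; for the role of such maps in model theory see \cite{Hr}. We remove the errors by the usual homogenization of quasimorphisms, as in \cite{Ca}.

\begin{prop}\label{graph}
There is a type-definable subgroup $T\subset G\times A(K)$ which meets each factor in a finite group and whose projection to $G$ has small index.
\end{prop}
\begin{proof}
Let $\Lambda$ be the group generated by $D$, and $\pi:\Lambda\to\Z^r$ a homomorphism with finite kernel. Choose any function $\sigma:G\to A(K)$ with graph inside $R$. Then
\[\Pi=\{(g,g')\mid g'-\sigma(g)\in\Lambda\}\]
is a group projecting onto $G$. Taking $h=0$ in the definition of $D$ shows that $g'-\sigma(g)\in D-D$ for $(g,g')\in R$, so $R\subset\Pi$.

Define $\varphi:\Pi\to\Z^r$ by $\varphi(g,g')=\pi(g'-\sigma(g))$. For $c=\max|\pi(D)|$ we have $|\varphi(\xi_1+\xi_2)-\varphi(\xi_1)-\varphi(\xi_2)|\leq c$. Hence $\bar\varphi(\xi)=\lim_j2^{-j}\varphi(2^j\xi)$ exists and $|\bar\varphi-\varphi|\leq c$. Since $\Pi$ is commutative, $\bar\varphi:\Pi\to\mathbb{R}^r$ is a homomorphism. Let $T$ be its kernel, which has index at most $2^{\aleph_0}$ in $\Pi$.

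The set $R'=R+\{(0,\lambda)\mid\lambda\in\Lambda,\ |\pi(\lambda)|\leq c\}$ is a finite union of translates of $R$. It contains $T$, and $\varphi$ is bounded on it. Therefore
\[T=\{\xi\mid m\xi\in R'\text{ for all }m\geq1\}\]
is type-definable. It meets each factor in a finite set because $R'$ does.
\end{proof}

\subsection{Classification of one-dimensional definable groups}\label{classification}
\begin{defi}
A \emph{standard group} is a ball subgroup, or a group $n\Ao$, $(K^\times)^n$ or $n\Omega(b)/\langle nb\rangle$, for some connected one-dimensional algebraic group $A$ over $K$. In ACVF we require $n=1$.
\end{defi}

The extension argument in the next proof follows the treatment of the multiplicative group in \cite{Ac}.

\begin{lema}\label{extend}
Let $G$ be an infinite commutative definable group. Suppose that $T\subset G\times A(K)$ is a type-definable subgroup which meets both factors trivially and whose projection to $G$ has small index. Then $G$ has a definable subgroup of finite index definably isomorphic to a standard group.
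\end{lema}
\begin{proof}
By compactness there is a symmetric definable $V\supset T$ such that $V+V+V$ meets both factors trivially. Then $V$ is the graph of a definable injection $\psi:U\to G$, with $U\subset A(K)$, such that $\psi(a+b)=\psi(a)+\psi(b)$ whenever $a,b,a+b\in U$. Let $S\subset U$ be the projection of $T$. By saturation:
\begin{itemize}
\item[$(*)$] if a definable $W\subset U$ contains a subgroup of small index in $S$, then finitely many translates of $\psi(W)$ cover $G$.
\end{itemize}
Passing to a type-definable subgroup of small index, we may assume that $S\subset\Ao$, or that $A$ is $\Gm$ or a Tate curve and $0\neq w(S)\subset o(\delta)$. The group $S$ is still infinite.

If $S\subset\Ao$, apply Lemma \ref{balls} to $S\cap\Aoo$ when this has finite index in $S$, and Lemma \ref{reduction} otherwise. In the remaining case apply Lemma \ref{valuation}. By Lemma \ref{divisible}, the groups $n\Ao$ and $n\Omega$ that occur have finite index in $\Ao$ and $\Omega$. So, except in case (2) of Lemma \ref{valuation}, $U$ contains a standard subgroup $W$ which meets $S$ in a subgroup of finite index. Then $\psi(W)$ is as required, by $(*)$.

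In case (2), put $\varepsilon=w(e)$ and $W=\{a\in n\Omega\mid|w(a)|\leq\varepsilon\}$. Then $W+W\subset U$, and $W$ contains $S\cap n\Omega$, so $(*)$ applies to $W$. Each element of $n\Omega(e)$ is uniquely $me+a$ with $m\in\Z$ and $0\leq w(a)<\varepsilon$. Define
\[\Psi(me+a)=m\psi(e)+\psi(a).\]
Additivity of $\psi$ on $W+W$ shows that $\Psi:n\Omega(e)\to G$ is a homomorphism extending $\psi|_W$. Its image has finite index by $(*)$.

Also by $(*)$, two of the elements $\Psi(3me)$, $m\in\mathbb{N}$, lie in one translate of $\psi(W)$. This produces an element of $\ker\Psi$ with $|w|\geq\varepsilon$. On the other hand $\ker\Psi\cap W=0$. So $w$ embeds $\ker\Psi$ in $O(\varepsilon)$ as a nonzero subgroup missing $(0,\varepsilon]$, and such a subgroup is cyclic. Write $\ker\Psi=\langle nb\rangle$ with $b\in\Omega$ and $w(b)>0$. Then $\Omega(b)=\Omega(e)$, and $\Psi$ embeds $n\Omega(b)/\langle nb\rangle$ in $G$. The embedding and its image are definable, since only finitely many $m$ occur on the set where $0\leq w<nw(b)$.
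\end{proof}

\begin{lema}\label{standard}
Let $G$ be a commutative one-dimensional definable group. There are a definable subgroup $H$ of finite index and a finite subgroup $L\subset H$ such that $H/L$ is definably isomorphic to a standard group. In residue characteristic $0$ one can take $L=0$.
\end{lema}
\begin{proof}
Take $T$ from Proposition \ref{graph}, and let $L\subset G$ and $L'\subset A(K)$ be its intersections with the factors. The group $G/L$ is definable, as finite sets are coded in fields, and $A/L'$ is a connected one-dimensional algebraic group over $K$. Lemma \ref{extend}, applied to the image of $T$ in $G/L\times(A/L')(K)$, gives the first assertion.

Assume that the residue characteristic is $0$, and let $m=|L|$. By Lemma \ref{divisible}, a standard group has finite quotient modulo $m$. So $G/mG$ is finite, by the first assertion. Hence the projection to $G$ of the type-definable group
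\[T_1=\{(mg,g')\mid(g,g')\in T\}\]
has small index. This group meets $G$ in $mL=0$. It meets $A(K)$ inside $\{g'\mid mg'\in L'\}$, which is finite. Repeating the first paragraph with $T_1$ in place of $T$ finishes the proof.
\end{proof}

It remains to write out the standard groups. The following are \cite[Propositions 4.1.2 and 4.1.3]{AH}, the first without the restriction on the residue characteristic.

\begin{prop}\label{main-acvf}
Let $K$ be any model of ACVF and $G$ a commutative one-dimensional group definable in $K$. There are a definable subgroup $H$ of finite index and a finite subgroup $L\subset H$ such that $H/L$ is definably isomorphic to one of the following, where $r>0$:
\begin{enumerate}
\item $(K,+)$, $(\Oval,+)$ or $(\Mval,+)$;
\item $K^\times$, $\Oval^\times$, $1+\Mval$, $U_r$ or $U_r^-$;
\item $O(b)/\langle b\rangle$;
\item $E_0$, $E_0^-$, $E_r$ or $E_r^-$, for an elliptic curve $E$;
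\item $O_E(b)/\langle b\rangle$, for an elliptic curve $E$ with multiplicative reduction.
\end{enumerate}
If the residue characteristic is $0$, one can take $L=0$.
\end{prop}
\begin{proof}
This is Lemma \ref{standard} together with the table in Section \ref{alggroups}. In the additive case, rescaling identifies $B_r$ with $\Oval$ and $B_r^-$ with $\Mval$.
\end{proof}

\begin{prop}\label{main-pl}
Let $K$ be a model of PL$_0$ and $G$ a commutative one-dimensional group definable in $K$. Then $G$ has a definable subgroup of finite index definably isomorphic to one of the following, where $n\geq1$ and $r>0$:
\begin{enumerate}
\item $(K,+)$ or $(\Oval,+)$;
\item $(K^\times)^n$, $(\Oval^\times)^n$ or $U_r$;
\item $O(b)^n/\langle b^n\rangle$;
\item for a nonsquare $d$: $G(d)^n$ with $v(d)=0$, or $G(d)^-$ with $v(d)=1$, or $G(d)_r$ with $v(d)\in\{0,1\}$;
\item $nE_0$ or $E_r$, for an elliptic curve $E$;
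\item $nO_E(b)/\langle nb\rangle$, for an elliptic curve $E$ with split multiplicative reduction.
\end{enumerate}
\end{prop}
\begin{proof}
Use Lemma \ref{standard} and the table again, noting that $B_r^-=B_{r+1}$.
\end{proof}

When $E$ has good reduction, $nE_0=nE(K)$. The list in \cite{AH} allows in this case a further quotient by a torsion point, which is therefore not needed.

\end{document}
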